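# Exact Sturm oscillation theorems for fractional Schrödinger operators on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hur, Johnson and Martin proved that the $n$-th eigenfunction of $(-d^2/dx^2)^{\alpha/2}+V$ on $\mathbb R$ changes sign at most $2(n-1)$ times, and asked for the tight bound. We prove the exact Sturm count, $n-1$ simple zeros, for every even convex potential when $1\le\alpha<2$, and for every finite square well when $0<\alpha<2$. For a larger class of symmetric wells we obtain the exact count within each parity class. We also show that without hypotheses on the shape of $V$, the bound $2(n-1)$ is optimal for every $n$ and every $\alpha$.

## 1. Introduction

Let $L=L_\alpha=(-d^2/dx^2)^{\alpha/2}$ and $H=L+V$ on $L^2(\mathbb R)$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H$ below the essential spectrum, with real eigenfunctions $\phi_n$. For $\alpha=2$, Sturm's theorem says that $\phi_n$ has exactly $n-1$ zeros.

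### Previous results for $0<\alpha<2$

* For bounded $V$, Hur, Johnson and Martin [6, Theorem 4.1] proved that $\phi_n$ changes sign at most $2(n-1)$ times. The case $n=2$ is due to Frank and Lenzmann [3]. The authors of [6] expected that their bound is not sharp. They asked for a tight one, and also for the Sturm count of radial eigenfunctions.
* For radially nondecreasing Hölder potentials, Frank, Lenzmann and Silvestre [4] proved that radial eigenvalues are simple and that the *second* radial eigenfunction changes sign exactly once. Fall and Weth [2] treat second radial eigenfunctions in a ball.
* For the fractional Laplacian on an interval, *without a potential*, Zhang [10] recently proved that the $n$-th eigenfunction has exactly $n-1$ zeros, all simple. He lists operators with potentials as a further problem.
* For $\alpha=1$ and $V=x^2$, Lőrinczi and Małecki [8] expressed the eigenfunctions through Airy functions and showed that each has finitely many zeros.
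* Andrews and Chen [1] constructed a potential on an interval whose second eigenfunction changes sign twice. Their detailed analysis is for $\alpha=1$.

I know of no earlier improvement of $2(n-1)$, valid for all $n$, for a class of potentials on the line.

### New results

A zero is *simple* if the function is $C^1$ near it and has nonzero derivative there.

**Theorem 1.1.** *Assume one of the following.*

1. *$1\le\alpha<2$, and $V:\mathbb R\to\mathbb R$ is even, convex and nonconstant.*
2. *$0<\alpha<2$, and $V$ is bounded, even, nondecreasing on $[0,\infty)$, and constant on $\{V<\lambda_n\}$. This covers every discrete eigenvalue of every square well $V=-c\,\mathbf 1_{(-b,b)}$.*

*Then $\lambda_n$ is simple, $\phi_n$ has parity $(-1)^{n-1}$, and $\phi_n$ has exactly $n-1$ zeros in $\mathbb R$, all simple.*

Within a parity class, much less than convexity is needed.

**Theorem 1.2.** *Let $V:\mathbb R\to\mathbb R$ be even and nondecreasing on $[0,\infty)$. Let $\lambda<V(\infty)$ be the $j$-th eigenvalue of $H$ on even functions, or the $j$-th on odd functions. Put $b=\sup\{x:V(x)<\lambda\}$, and assume one of the following.*

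* **(A)** *$1\le\alpha<2$, and $t\mapsto V(e^t)$ is convex on $(-\infty,\log b)$.*
* **(B)** *$0<\alpha<2$, and $V$ is bounded on $\mathbb R$ and constant on $(-b,b)$.*

*Then $\lambda$ is simple in its parity class. Its eigenfunction $u$ has exactly $j-1$ zeros in $(0,\infty)$, and all its real zeros are simple. Moreover, $|u|$ is positive and nonincreasing on $[b,\infty)$.*

For $1\le\alpha<2$, condition (A) holds for every discrete eigenvalue of $|x|^p$ and of the bounded potentials $\min(|x|^p,T)$, for all $p,T>0$.

The map $\varphi\mapsto x\varphi(|x|)$ identifies radial eigenfunctions of $(-\Delta)^{\alpha/2}+V(|x|)$ in $\mathbb R^3$ with odd eigenfunctions on $\mathbb R$. So under (A) or (B), the $j$-th radial eigenfunction in $\mathbb R^3$ changes sign exactly $j-1$ times.

Some hypothesis on the shape of $V$ is necessary.

**Theorem 1.3.** *For every $0<\alpha<2$ and $N\ge1$ there is $V\in C_c^\infty(\mathbb R)$ with the following property. For every $n\le N$, the eigenvalue $\lambda_n$ is negative and simple, and $\phi_n$ changes sign exactly $2(n-1)$ times.*

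Thus the tight bound over all bounded potentials is $2(n-1)$, and it drops to $n-1$ for the potentials of Theorem 1.1. I do not settle the case of general even convex potentials with $\alpha<1$.

### Method

We deform $\alpha$ to $2$, a strategy taken from [4] and suggested in [6]. For higher eigenfunctions, three things must be excluded along the deformation:

* zeros in the classically forbidden region $|x|\ge b$ (Section 3);
* double zeros in the allowed region $|x|<b$ (Section 4);
* crossings of even and odd eigenvalues (Section 6).

The main new tools are a sliding argument for a second primitive of the eigenfunction, and singular multipliers such as $u'/(x-x_0)$.

## 2. Preliminaries

Functions of $x$ are real valued, $\langle f,g\rangle=\int fg$, and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. Fix an even $\eta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Put $\eta_R(x)=\eta(x/R)$.

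A *well* is an even function $W:\mathbb R\to\mathbb R$, nondecreasing on $[0,\infty)$, with
$$W(0)=W(0+)<0<W(\infty)\le\infty .$$
Its *turning point* is $b=\sup\{x:W(x)<0\}$. In Theorem 1.2, $W=V-\lambda$ is a well, after an irrelevant change at $0$. Conditions (A) and (B) make sense for wells and are invariant under $W\mapsto W/h$, $h>0$.

The operator $L+W$ is defined by its quadratic form, for which $C_c^\infty$ is a core. Its spectrum below $W(\infty)$ is discrete. A *solution* is an element of $\ker(L+W)$.

**The resolvent kernel.** For $c>0$, let $G_c\in L^1$ be the convolution kernel of $(L+c)^{-1}$. For $0<\alpha<2$, rotating the contour in its Fourier integral gives
$$G_c(x)=\int_0^\infty e^{-\mu|x|}\rho_c(\mu)\,d\mu,\qquad 
\rho_c(\mu)=\frac{\mu^\alpha\sin(\pi\alpha/2)}{\pi\,|c+e^{i\pi\alpha/2}\mu^\alpha|^2}>0. \tag{2.1}$$
Consequently, with a constant $\gamma_\alpha>0$ and locally uniformly in $c$,
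$$G_c(x)\sim\gamma_\alpha c^{-2}|x|^{-1-\alpha}\qquad(|x|\to\infty). \tag{2.2}$$

**Antilocality** [5, Theorem 1.2]. If $0<\alpha<2$, $u\in L^2$, and both $u$ and $Lu$ vanish on an open interval, then $u=0$. So a nonzero solution vanishes on no interval.

**Interior estimates.** Let $\alpha\in[\alpha_0,2]$ with $\alpha_0>0$, let $I\Subset J$ be bounded open intervals, and let $r\ge0$ and $0<\gamma<\min(\alpha_0,1)$. Then
$$\|u\|_{C^\gamma(I)}\le C\big(\|u\|_2+\|Lu\|_{L^\infty(J)}\big),\qquad 
\|u\|_{H^{r+\alpha}(I)}\le C\big(\|u\|_2+\|Lu\|_{H^r(J)}\big), \tag{2.3}$$
with $C$ independent of $\alpha$. These standard estimates follow from the parametrix with symbol $(1-\eta(\xi))|\xi|^{-\alpha}$, whose symbol bounds are uniform in $\alpha$.

**Lemma 2.1.** *Let $\alpha\in[\alpha_0,2]$, and let $u$ be a solution with $\|u\|_2=1$. Suppose that $W\ge c>0$ outside $[-R_0,R_0]$. Then*
$$|u|\le C\,G_c*\mathbf 1_{[-R_0,R_0]},\qquad C=C(\alpha_0,c,W(0)).$$
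*In particular $u$ is bounded and $u(x)=O(|x|^{-1-\alpha})$. Also $Wu\in L^1$, and $u$ is continuous and belongs to $H^\alpha_{\rm loc}$.*

*Proof.* Semigroup domination gives $|u|\le e^{-W(0)}e^{-L}|u|$, so $\|u\|_\infty\le C$. Put $W_c=\max(W,c)$ and $F=(c-W)_+|u|$. Since $(L+W_c)u=(c-W)_+u$, we have
$$|u|\le v:=(L+W_c)^{-1}F\le G_c*F .$$
Testing the equation for $v$ with $\eta_R$ and letting $R\to\infty$ gives $\int W_cv=\int F<\infty$. The last assertions follow from (2.3). ∎

**Lemma 2.2.** *Assume (A) or (B), allowing also $\alpha=2$. A solution $u$ belongs to $H^2_{\rm loc}((-b,b)\setminus\{0\})$. If $u(0)=0$, it belongs to $H^2_{\rm loc}(-b,b)$.*

*For normalized solutions, these local $H^2$ bounds are uniform when $\alpha$ varies in a compact subset of its range and $W|_{(-b,b)}$ is a fixed function times a factor in a compact subset of $(0,\infty)$.*

*Proof.* Under (B), iterating (2.3) shows that $u$ is smooth in $(-b,b)$.

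Under (A), $u\in H^1_{\rm loc}$. The function $xW'(x)$ is nonnegative and nondecreasing on $(0,b)$, so $|W'(x)|\le C/|x|$ on compact subsets of $(-b,b)$. Hence $Wu$ is locally $H^1$ in $(-b,b)\setminus\{0\}$. If $u(0)=0$, it is also $H^1$ near $0$, by Hardy's inequality. Now use (2.3) with $r=1$. ∎

## 3. The forbidden region

Call a well a *model well* if, for some $B>b$, its restriction to $[b,\infty)$ is Lipschitz, vanishes at $b$, is strictly increasing on $[b,B]$, and is constant on $[B,\infty)$. Nothing is required on $(-b,b)$ beyond the definition of a well.

**Proposition 3.1.** *Let $0<\alpha<2$, let $W$ be a model well, and let $u\ne0$ be an even or odd solution. Then one of $\pm u$ is positive and decreasing on $[b,\infty)$.*

*Proof.* For $a\in(b,B]$ put
$$c=W(a)>0,\qquad Y=(c-W)_+u,\qquad Z=(W-c)_+u .$$
Then $Y$ is supported in $[-a,a]$ and $Z$ vanishes there. If $a=B$, then $Z=0$. The equation reads
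$$u=G_c*Y-G_c*Z. \tag{3.1}$$
Define
$$P(x)=P_a(x)=\int_x^\infty(t-x)Y(t)\,dt .$$
Then $P\in C^1$, $P''=Y$, $P=0$ on $[a,\infty)$, and $P$ is affine on $(-\infty,-a]$. By parity,
$$P(-x)=\begin{cases}2P(0)-P(x),&u\text{ odd},\\ P(x)-2xP'(0),&u\text{ even}.\end{cases} \tag{3.2}$$
Call $a$ *good* if $u\ge0$ on $[a,\infty)$ and $P_a\ge0$ on $\mathbb R$.

**Step 1. If $a=B$ or $a$ is good, then no point of $[0,a)$ is a global maximum or minimum of $P$.**

Suppose that $x_1\in[0,a)$ is such a point. Then $P'(x_1)=0$, so $D=P'\mathbf 1_{[x_1,a]}$ is Lipschitz. We compute $\langle u,D\rangle$ in two ways.

On $[x_1,a)$ the function $\omega=1/(c-W)$ is positive and nondecreasing, and $u=\omega D'$. Also $|D(x)|\le C(a-x)(c-W(x))$, so $\omega D^2\to0$ at $a$. Integration by parts gives
$$\langle u,D\rangle=-\frac12\int_{(x_1,a)}D^2\,d\omega\le0. \tag{3.3}$$

Next insert $Y=D'+Y\mathbf 1_{(-\infty,x_1)}$ into (3.1). This splits $\langle u,D\rangle$ into three terms.

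First, $\langle G_c*D',D\rangle=0$, because $G_c$ is even.

Second, put
$$A_\pm(\mu)=\int_0^\infty e^{-\mu r}\big(P(x_1\pm r)-P(x_1)\big)\,dr .$$
Integration by parts gives
$$\int_0^\infty e^{-\mu r}Y(x_1-r)\,dr=\mu^2A_-(\mu),\qquad \int_0^\infty e^{-\mu r}D(x_1+r)\,dr=\mu A_+(\mu).$$
By (2.1),
$$\big\langle G_c*(Y\mathbf 1_{(-\infty,x_1)}),D\big\rangle=\int_0^\infty\mu^3A_+(\mu)A_-(\mu)\rho_c(\mu)\,d\mu>0 .$$
Indeed, $A_+$ and $A_-$ have the same sign because $x_1$ is a global extremum. Neither vanishes, since otherwise $P$ would be constant on one side of $x_1$ and $u$ would vanish on an interval.

Third, consider $-\langle G_c*Z,D\rangle$. It is zero if $a=B$. If $a$ is good, then for $0\le x<a$,
$$\varphi(x):=G_c*Z(x)=\int_0^\infty(e^{\mu x}\pm e^{-\mu x})\Big(\int_a^\infty e^{-\mu t}Z(t)\,dt\Big)\rho_c(\mu)\,d\mu,$$
where $\pm$ is the parity of $u$. So $\varphi$ is bounded, nonnegative and nondecreasing on $[0,a)$. Therefore
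$$-\langle G_c*Z,D\rangle=\varphi(x_1)P(x_1)+\int_{x_1}^a\varphi'P\ge0 .$$

The three terms have a positive sum, contradicting (3.3).

**Step 2. If $a$ is good, then**
$$P_a>0\text{ on }(-\infty,a),\qquad\text{and } P_a'(0)<0\text{ if $u$ is even}. \tag{3.4}$$
**The same holds for $a=B$, after replacing $u$ by $-u$ if necessary.**

Let $u$ be odd. Then $P=0$ on $[a,\infty)$ and $P=2P(0)$ on $(-\infty,-a]$, so $P$ attains its global extrema. By Step 1 and (3.2), it attains neither in $(-a,a)$. Hence $P(0)\ne0$, and $P$ lies strictly between $0$ and $2P(0)$ on $(-a,a)$. Choose the sign of $u$ so that $P(0)>0$. This is automatic if $a$ is good.

Let $u$ be even. If $P'(0)=0$, then $P$ is even and supported in $[-a,a]$. It then has a global extremum in $[0,a)$, which Step 1 excludes. Choose the sign of $u$ so that $P'(0)<0$. By (3.2), this is again automatic if $a$ is good. Now $P(-x)>P(x)$ for $x>0$, so $P$ attains its global minimum, and only in $[0,\infty)$. By Step 1 it does so only in $[a,\infty)$, where $P=0$. This proves (3.4).

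From now on fix the sign of $u$ so that (3.4) holds for $a=B$.

**Step 3. The point $B$ is good. If $a$ is good, then $u'(a)<0<u(a)$.**

Whenever (3.4) holds,
$$\int e^{-\mu(a-t)}Y(t)\,dt=\mu^2A(\mu),\qquad A(\mu):=\int_0^\infty e^{-\mu r}P(a-r)\,dr>0 .$$
For $a=B$ and $x\ge B$, (3.1) gives
$$u(x)=\int_0^\infty e^{-\mu(x-B)}\mu^2A(\mu)\rho_c(\mu)\,d\mu .$$
So $u$ is positive and decreasing on $[B,\infty)$, and $B$ is good.

Now let $a$ be good. The function $F=Y-Z=(c-W)u$ satisfies $|F(t)|\le C|t-a|$. This implies that $u=G_c*F$ is differentiable at $a$, with $u'(a)=\int G_c'(a-t)F(t)\,dt$. To see this, take a difference quotient with step $\delta$. The region $|t-a|\le2|\delta|$ contributes $O\big(\int_{|r|\le3|\delta|}G_c\big)=o(1)$. Elsewhere the integrand is dominated by the integrable function $C|t-a|\,|G_c'((t-a)/2)|$. Thus
$$u'(a)=-\int_0^\infty\mu^3A\rho_c\,d\mu-\int_a^\infty\big(|G_c'(t-a)|\mp|G_c'(t+a)|\big)Z(t)\,dt<0,$$
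because $|G_c'|$ decreases on $(0,\infty)$. Since $u\ge0$ to the right of $a$, it follows that $u(a)>0$.

**Step 4. Every $a\in(b,B]$ is good.**

Let $a_*$ be the infimum of those $a\in(b,B]$ for which all points of $[a,B]$ are good. Suppose $a_*>b$. The functions $P_a$ and $P_a'$ depend continuously on $a$, locally uniformly in $x$. So $a_*$ is good, and (3.4) holds at $a_*$. By Step 3 and continuity, $u>0$ on $[a_*-\delta,\infty)$ for some $0<\delta<a_*-b$.

Let $a<a_*$ be close to $a_*$. We check that $P_a\ge0$ on three intervals.

* On $[a_*-\delta,\infty)$ this follows from the definition of $P_a$.
* On $[-B,a_*-\delta]$ it follows from $P_{a_*}>0$ and continuity in $a$.
* On $(-\infty,-B]$ the function $P_a$ is affine. Its slope is $0$ in the odd case and $2P_a'(0)<0$ in the even case.

So all such $a$ are good, a contradiction. Hence $a_*=b$, and Step 3 finishes the proof. ∎

## 4. No double zeros

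**Lemma 4.1.** *Let $1\le\alpha\le2$ and $a\in\mathbb R$. Suppose that $M\in H^\alpha$ and $f\in L^2$ have compact support and satisfy $M'=(x-a)f$. Then $\langle LM,f\rangle\le0$.*

*Proof.* Translate so that $a=0$. Then $\xi\hat M=\hat f{}'$, and Plancherel's theorem gives
$$2\pi\langle LM,f\rangle=\int_0^\infty\xi^{\alpha-1}\big(|\hat f|^2\big)'\,d\xi .$$
The weight $\xi^{\alpha-1}$ is nonnegative and nondecreasing. Integrating by parts, the integral over $(0,T)$ is therefore at most $T^{\alpha-1}|\hat f(T)|^2$. This has lower limit $0$ as $T\to\infty$, because $\alpha-1\le1$ and $\hat f\in L^2$. ∎

**Proposition 4.2.** *Let the well $W$ satisfy (A) or (B). Let $u\neq0$ be an even or odd solution that is nonnegative and nonincreasing on $[b,\infty)$. Then $u>0$ on $[b,\infty)$, and all zeros of $u$ are simple.*

*Proof.* A zero in $[b,\infty)$ would force $u$ to vanish on a half-line, contrary to antilocality. By Lemma 2.2, $u$ is $H^2$, hence $C^1$, near each zero in $(-b,b)$. Suppose that
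$$u(x_0)=u'(x_0)=0,\qquad 0\le x_0<b .$$

**Case (A).** Put $u_R=\eta_Ru\in H^\alpha$ for $R>b$, and
$$X(x)=\frac{x}{x^2-x_0^2}=\frac12\Big(\frac1{x-x_0}+\frac1{x+x_0}\Big).$$
By Hardy's inequality, $u_R'/(x\mp x_0)\in L^2$. Lemma 4.1, with $M=u_R$ and $a=\pm x_0$, gives
$$\langle Lu_R,Xu_R'\rangle\le0. \tag{4.1}$$

We have $Lu_R=-Wu_R+[L,\eta_R]u$. The elementary bound
$$\big||\xi|^\alpha-|\xi-\zeta|^\alpha\big|\le C|\zeta|(1+|\zeta|)(1+|\xi-\zeta|)^{\alpha-1}$$
and Young's inequality give
$$\|[L,\eta_R]u\|_{H^{1-\alpha/2}}\le C\|u\|_{H^{\alpha/2}}\int|\hat\eta_R(\zeta)|\,|\zeta|(1+|\zeta|)^2\,d\zeta=O(1/R).$$
Moreover, $Xu_R'$ is bounded in $H^{\alpha/2-1}$. Indeed, near $\pm x_0$ it is a fixed $L^2$ function, and elsewhere $X$ is smooth with bounded derivatives. So the commutator contributes $O(1/R)$ to (4.1).

The remaining integrand $-WXu_Ru_R'$ is even. It is nonnegative on $(b,\infty)$, where $u_R$ is nonnegative and nonincreasing. Letting $R\to\infty$, we obtain
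$$\int_0^bq\,(u^2)'\,dx\le0,\qquad q:=|W|X. \tag{4.2}$$

On $(x_0,b)$, the function $q$ is positive and strictly decreasing.

If $x_0>0$, then $q$ is also nonincreasing on $(0,x_0)$. To see this, put $p(t)=-W(x_0e^{-t})$ for $t\ge0$. By (A), $p$ is positive and concave, so $p(t)/t$ is nonincreasing. Hence
$$-q(x_0e^{-t})=\frac1{2x_0}\cdot\frac{p(t)}t\cdot\frac t{\sinh t}$$
is nonincreasing in $t$, as required.

Finally, $qu^2$ tends to $0$ at $x_0$ and at $0$. Integrating by parts on the two intervals gives
$$\int_0^bq\,(u^2)'\,dx=q(b-)u(b)^2+\int_{(0,b)\setminus\{x_0\}}u^2\,(-dq)>0 .$$
This contradicts (4.2).

**Case (B).** Write $W=-k^\alpha$ on $(-b,b)$, with $k>0$. Then
$$(L-k^\alpha)u=-Z,\qquad Z=(W+k^\alpha)u\in L^2 .$$
The function $Z$ vanishes on $(-b,b)$ and is positive on $(b,\infty)$.

We use a factorization from Kwaśnicki's work on the half-line [7]; compare also the representation of interval eigenfunctions in [10]. With $s=\alpha/2$,
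$$\frac{z^s-k^{2s}}{z-k^2}=\frac{\sin\pi s}\pi\int_0^\infty\frac{\tau^s\,d\tau}{(z+\tau)(k^2+\tau)}$$
is a Stieltjes function of $z$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [9, Theorem 7.3]. Here the reciprocal is $o(z)$ at infinity, so its integral representation [9, Theorem 6.2] has no linear term:
$$\Psi(\xi):=\frac{\xi^2-k^2}{|\xi|^\alpha-k^\alpha}=\Psi(0)+\int_{(0,\infty)}\Big(1-\frac{\mu^2}{\xi^2+\mu^2}\Big)\sigma(d\mu),$$
where $\sigma\ge0$ and $\int(1+\mu^2)^{-1}\sigma(d\mu)<\infty$.

Apply the Fourier multiplier $\Psi$ to the equation. On $(-b,b)$ this gives $u''+k^2u=-g$, where
$$g(x)=\int_{(0,\infty)}\frac\mu2\,(e^{\mu x}\pm e^{-\mu x})\Big(\int_b^\infty e^{-\mu t}Z(t)\,dt\Big)\sigma(d\mu).$$
Thus $g\ge0$ and $g'\ge0$ on $[0,b)$. Solving this ODE with zero data at $x_0$, we get for $x_0<x<b$
$$-k^2u(x)=g(x_0)\big(1-\cos k(x-x_0)\big)+\int_{x_0}^x\big(1-\cos k(x-t)\big)g'(t)\,dt\ge0 .$$
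Letting $x\uparrow b$ contradicts $u(b)>0$. ∎

## 5. Counting zeros: proof of Theorem 1.2

While deforming $\alpha$, we keep the well fixed on $(-b,b)$ and adjust a coupling constant.

Fix a parity. For $0<\alpha\le2$, $h>0$ and a well $W$, let $m_j(\alpha,h,W)$ be the $j$-th min–max value of $hL_\alpha+W$ in that parity class. Write $(\alpha_k,h_k,W_k)\to(\alpha,h,W)$ if $\alpha_k\to\alpha$, $h_k\to h$, and the wells $W_k$ are locally uniformly bounded and converge to $W$ almost everywhere.

**Lemma 5.1.** *Suppose that $(\alpha_k,h_k,W_k)\to(\alpha,h,W)$ and $m_j(\alpha,h,W)<W(\infty)$. Then $m_j(\alpha_k,h_k,W_k)\to m_j(\alpha,h,W)$. Corresponding normalized eigenfunctions have a subsequence converging in $L^2$ and locally uniformly to an eigenfunction for $m_j(\alpha,h,W)$.*

*Proof.* Trial spaces in $C_c^\infty$ give
$$\limsup_k m_j(\alpha_k,h_k,W_k)\le m_j(\alpha,h,W).$$
So for large $k$ the first $j$ min–max values are eigenvalues, bounded above by a fixed number less than $W(\infty)$.

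Take corresponding orthonormal eigenfunctions. They are bounded in $H^{\alpha_0/2}$ for some $\alpha_0>0$. By Lemma 2.1 they are dominated by $C\,G_c^{(\alpha_k)}*\mathbf 1_{[-R_0,R_0]}$, with $C,c,R_0$ fixed, and these majorants converge in $L^2$. Hence the eigenfunctions are precompact in $L^2$. By (2.3) they are also precompact for locally uniform convergence.

Their limits are orthonormal, lie in the form domain by Fatou's lemma, and satisfy the limiting eigenvalue equations. This gives the reverse inequality for $\liminf$, and the last assertion. ∎

The function $h\mapsto m_j(\alpha,h,W)$ is continuous and nondecreasing. It is strictly increasing while it is below $W(\infty)$, as one sees by using the first $j$ eigenfunctions as a trial space for a smaller $h$.

It is negative for small $h$, by trial functions supported in $(-b/2,b/2)$. It is positive for large $h$, because splitting into low and high frequencies gives
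$$\int_{-R}^Ru^2\le\varepsilon\|u\|_2^2+C_{\varepsilon,R}\langle u,Lu\rangle\qquad\text{for every }\varepsilon>0 .$$
So there is a unique $h_j=h_j(\alpha,W)>0$ at which $m_j$ vanishes, and
$$\operatorname{sgn}m_j(\alpha,h,W)=\operatorname{sgn}(h-h_j). \tag{5.1}$$
Clearly $h_1\ge h_2\ge\cdots$. Lemma 5.1, applied at values of $h$ just above and just below $h_j$, shows that $h_j$ is continuous in $(\alpha,W)$.

**Lemma 5.2.** *Let $(\alpha_k,h_k,W_k)\to(\alpha,h,W)$, with $W_k=W$ on $(-b,b)$. Assume that (A) holds throughout or that (B) holds throughout, allowing order $2$. Let $u_k\in\ker(h_kL_{\alpha_k}+W_k)$ be normalized, of fixed parity, and convergent to $u$ as in Lemma 5.1. Suppose that $u(b)\ne0$ and that all zeros of $u$ in $(-b,b)$ are simple. Then for large $k$, the functions $u_k$ and $u$ have the same number of zeros in $(0,b)$.*

*Proof.* The convergence is uniform on $[0,b]$, so zeros of $u_k$ can accumulate only at zeros of $u$. By Lemma 2.2 the convergence is $C^1$ near each zero of $u$ in $(0,b)$. Hence $u_k$ has exactly one zero near each of them.

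If $u(0)=0$, then $u$ is odd, since this zero is simple. All $u_k$ then vanish at $0$, so Lemma 2.2 gives $C^1$ convergence near $0$ too. Thus $0$ is the only zero of $u_k$ near $0$. ∎

*Proof of Theorem 1.2.*

**Step 1: model wells.** Let $W$ be a model well satisfying (A) or (B). For $\beta\in[\alpha,2]$, consider the kernel of $h_j(\beta,W)L_\beta+W$ in the chosen parity class.

Every nonzero element has no zeros in $[b,\infty)$ and only simple zeros elsewhere. For $\beta<2$ this follows from Propositions 3.1 and 4.2, and for $\beta=2$ it is classical. In particular, evaluation at $b$ is injective on the kernel, so the kernel is one-dimensional.

By Lemmas 5.1 and 5.2, the number of zeros in $(0,b)$ of a generator is locally constant in $\beta$. At $\beta=2$ it is $j-1$, by Sturm's theorem. So it is $j-1$ at $\beta=\alpha$.

**Step 2: general wells.** Let $W$ be any well satisfying (A) or (B). Choose model wells $W_k\to W$ with $W_k=W$ on $(-b,b)$. For example, on $[b,b+k]$ take a fine piecewise linear interpolant of $W$ starting from the value $0$ at $b$, and add a small positive slope.

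By Step 1, Proposition 3.1 and Lemma 5.1, the corresponding normalized solutions, suitably signed, converge along a subsequence to some
$$0\ne u_j\in\ker\big(h_j(\alpha,W)L+W\big)$$
that is nonnegative and nonincreasing on $[b,\infty)$. By Proposition 4.2 and Lemma 5.2, $u_j$ is positive on $[b,\infty)$, has only simple zeros, and has exactly $j-1$ zeros in $(0,\infty)$.

**Step 3: simplicity.** The number $u_j(0)$ in the even case, or $u_j'(0)$ in the odd case, is therefore nonzero and has sign $(-1)^{j-1}$.

Suppose that $h_j=h_{j+1}$. Then $u_j$ and $u_{j+1}$ solve the same equation, and some combination of them with positive coefficients has a double zero at $0$. This combination is positive and nonincreasing on $[b,\infty)$, contradicting Proposition 4.2. Hence $h_1>h_2>\cdots$. By (5.1), $u_j$ spans the kernel of $h_jL+W$ in its parity class.

Finally take $W=V-\lambda$, for which $h_j(\alpha,W)=1$. ∎

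## 6. Even and odd levels alternate: proof of Theorem 1.1

**Proposition 6.1.** *If $1\le\alpha<2$ and the well $W$ is convex, then $\dim\ker(L+W)\le1$.*

*Proof.* Suppose that the kernel contains a two-dimensional space $E$. For each $R>b$ choose $w_R\in E$ with
$$\|w_R\|_2=1,\qquad\int(x-b)\,\eta_Rw_R\,dx=0 .$$
Put $f_R=\eta_Rw_R$ and $M_R(x)=\int_{-\infty}^x(t-b)f_R(t)\,dt$. Then $M_R\in H^{1+\alpha/2}\subset H^\alpha$, and $M_R$ has compact support.

Lemma 2.1 gives $|w_R(x)|\le C(1+|x|)^{-2}$, uniformly in $R$. Therefore
$$\|M_R'\|_2\le C,\qquad |M_R(x)|\le C\quad\text{for }|x|\ge R .$$
Testing the equation for $w_R$ with $M_R$ gives
$$0=\langle f_R,LM_R\rangle+\int Wf_RM_R+\langle w_R-f_R,LM_R\rangle+\int W(w_R-f_R)M_R .$$

The first term is nonpositive by Lemma 4.1. The third is bounded in absolute value by $C\|(1-\eta_R)w_R\|_{H^{\alpha-1}}\|M_R'\|_2$. This tends to $0$, because $\alpha-1\le\alpha/2$ and $E\subset H^{\alpha/2}$ is finite-dimensional. The fourth term tends to $0$ because $Ww\in L^1$ for every $w\in E$.

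Since $W$ is convex and $W(b)=0$, the function $\kappa(x)=W(x)/(x-b)$ is locally bounded and nondecreasing. The second term equals
$$\int\kappa M_RM_R'=-\frac12\int M_R^2\,d\kappa .$$
We conclude that $\int M_R^2\,d\kappa\to0$.

On $(-b,0)$ we have $\kappa=|W|/(b-x)$, with $|W|$ positive and nondecreasing. So $d\kappa\ge|W|(b-x)^{-2}dx$ there, and $M_R\to0$ in $L^2_{\rm loc}(-b,0)$.

Along a sequence $R\to\infty$, $w_R$ converges to some $w\in E$ of norm one. Since $M_R'=(x-b)w_R$ on $(-b,0)$, the function $w$ vanishes on that interval. This contradicts antilocality. ∎

**Proposition 6.2.** *If the well $W$ satisfies (B), then $L+W$ cannot have both a nonzero even solution and a nonzero odd solution.*

*Proof.* Suppose that $u$ is such an even solution and $v$ such an odd one. By Theorem 1.2 and continuity, we may assume that both are positive on $[b-\delta,\infty)$, for some $0<\delta<b$. Since $L$ is self-adjoint and commutes with translations,
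$$\int\big(W(x+\delta)-W(x)\big)\,u(x)\,v(x+\delta)\,dx=0 .$$
The integrand vanishes on $(-b,b-\delta)$. It is nonnegative for $x>b-\delta$, and positive on $(b-\delta,b)$. For $x<-b$ it is also nonnegative, because the first and third factors are nonpositive and $u(x)>0$. This is a contradiction. ∎

*Proof of Theorem 1.1.* Put $W=V-\lambda_n$. It satisfies (A) in case 1 and (B) in case 2. Let $h_j^+(\beta)$ and $h_j^-(\beta)$ be the numbers $h_j(\beta,W)$ for even and odd functions respectively.

At $\beta=2$, even and odd eigenvalues strictly alternate for each $h$. By (5.1),
$$h_1^+>h_1^->h_2^+>h_2^->\cdots. \tag{6.1}$$
For $\alpha\le\beta<2$, Propositions 6.1 and 6.2 show that $h_i^+(\beta)\ne h_j^-(\beta)$ for all $i,j$. By continuity, (6.1) holds at $\beta=\alpha$.

By (5.1), the number of eigenvalues of $H$ below $\lambda_n$ is the number of terms of (6.1) that exceed $1$. The multiplicity of $\lambda_n$ is the number of terms equal to $1$. Hence $\lambda_n$ is simple, and the $n$-th term of (6.1) equals $1$.

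If $n=2j-1$, then $\phi_n$ is the $j$-th even eigenfunction. By Theorem 1.2 it has $2(j-1)=n-1$ zeros. If $n=2j$, then $\phi_n$ is the $j$-th odd eigenfunction and has $2(j-1)+1=n-1$ zeros. In both cases all zeros are simple. ∎

## 7. Optimality for general potentials: proof of Theorem 1.3

Separated wells were also used in [1], for the second eigenfunction. Here the mechanism is that a state concentrated in one well has a positive polynomial tail, and each deeper well reverses the sign of that tail locally.

Choose $0\le v\in C_c^\infty(-1,1)$ such that $L-v$ has a negative eigenvalue. Its lowest eigenvalue is simple and isolated, with a positive eigenfunction. We can therefore choose $t_1>\dots>t_N$, close to $1$, such that:

* the ground state energies $-E_i$ of $L-t_iv$ satisfy $E_1>\dots>E_N>0$;
* none of these operators has any other spectrum in $(-\infty,-E_N]$.

Let $g_i>0$ be their ground states, and put
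$$V_R(x)=-\sum_{i=1}^Nt_i\,v(x-iR).$$
We show that $V_R$ works for all large $R$.

**Eigenvalues.** By the Birman–Schwinger principle, the number of eigenvalues of $L+V_R$ below $-E<0$ equals the number of eigenvalues above $1$ of
$$|V_R|^{1/2}(L+E)^{-1}|V_R|^{1/2}.$$
After translations, this is an $N\times N$ block operator. Its diagonal blocks do not depend on $R$, and its off-diagonal blocks tend to $0$ in norm. Hence for $n\le N$ we have $\lambda_n\to-E_n$ as $R\to\infty$, and $\lambda_n$ is simple for large $R$.

**Eigenfunctions.** Fix $n\le N$ and write $E=-\lambda_n$. Put $f_i(x)=\phi_n(x+iR)$ for $|x|\le1$, and normalize $\phi_n$ by $\max_i\|f_i\|_\infty=1$. On $C[-1,1]$ define
$$K_i(E)f(x)=t_i\int G_E(x-y)v(y)f(y)\,dy .$$
These operators are compact, positivity preserving and norm continuous in $E$. The operator $1-K_i(E_n)$ is invertible for $i\ne n$. For $i=n$ its kernel is spanned by $g_n$.

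The eigenvalue equation gives
$$(1-K_i(E))f_i(x)=\sum_{j\ne i}t_j\int G_E\big(x-y+(i-j)R\big)v(y)f_j(y)\,dy. \tag{7.1}$$
By (2.2), the right side is $O(R^{-1-\alpha})$. So $f_i=O(R^{-1-\alpha})$ for $i\ne n$. After a choice of sign, $f_n$ converges uniformly to a positive multiple of $g_n$.

Inserting this into (7.1) and using (2.2) again gives, for some $\gamma>0$,
$$R^{1+\alpha}f_i\longrightarrow\gamma\,|i-n|^{-1-\alpha}z_i,\qquad z_i:=(1-K_i(E_n))^{-1}1,\qquad i\ne n, \tag{7.2}$$
uniformly on $[-1,1]$. In the same way, $\phi_n=G_E*(|V_R|\phi_n)$ gives, for each integer $i$,
$$R^{1+\alpha}\phi_n\big((i+\tfrac12)R\big)\longrightarrow\gamma\,|i+\tfrac12-n|^{-1-\alpha}>0. \tag{7.3}$$

For $i<n$, the function $z_i$ is negative somewhere. Otherwise $z_i=1+K_i(E_n)z_i\ge1$, so that $K_i(E_n)z_i\le\theta z_i$ for some $\theta<1$. The powers of $K_i(E_n)$ would then tend to $0$. But $E_n<E_i$, and $G_E$ decreases pointwise in $E$, so
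$$K_i(E_n)g_i\ge K_i(E_i)g_i=g_i>0 ,$$
a contradiction.

By (7.2) and (7.3), for large $R$ the function $\phi_n$ is positive at $R/2,\,3R/2,\dots,(n-\frac12)R$. It is negative at some point between each two consecutive points of this list. So it changes sign at least $2(n-1)$ times. By [6, Theorem 4.1] it changes sign at most $2(n-1)$ times. ∎
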